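\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RS}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title{Conformal models of least degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least degree of a rational map conformally equivalent to a given meromorphic function on the disk, assuming only that the boundary cluster set is nowhere dense. We do the same for polynomials. Richards and Younsi had treated the case of an analytic Jordan curve. We deduce that a $p$-valent function whose cluster set has $m$ complementary components has a rational model of degree at most $(m+1)p/2$ and, if it is bounded, a polynomial model of degree at most $1+(m-1)(p-1)$. The first bound is asymptotically sharp for odd $m$, and the second is sharp. We also obtain sharp bounds in terms of the self-intersections of the boundary curve.
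\end{abstract}

\maketitle

This paper is devoted to the following question.

\begin{question}
Let $f$ be a non-constant meromorphic function on the unit disk $\DD$. What is the least degree of a rational map $r$ such that
$$f=r\circ\phi$$
for some injective holomorphic function $\phi:\DD\to\CC$?
\end{question}

Such a map $r$ is called a \textit{conformal model} for $f$. We write $\mu(f)$ for the least degree, with $\mu(f)=\infty$ if there is no model. For $1\le t\le\infty$, we write $\mu_t(f)$ for the least degree of a model with at most $t$ distinct poles in $\RS\setminus\phi(\DD)$. Thus $\mu=\mu_\infty$, and for holomorphic $f$ the number $\mu_1(f)$ is the least degree of a polynomial model.

Ebenfelt, Khavinson and Shapiro \cite{EKS} showed that a finite Blaschke product has a polynomial model of the same degree, and Younsi \cite{YOU} gave a proof by welding. Models exist for all functions meromorphic on $\overline{\DD}$, by work of Lowther, Speyer and Richards (see \cite{RI} and \cite[Theorem 4.9]{SUR}), but these theorems give no bound on the degree. The main theorem of Richards and Younsi \cite{RY} concerns functions meromorphic on $\overline{\DD}$ which have no critical point on the unit circle $\TT$ and map it onto a Jordan curve surrounding $0$. If such a function has $M$ zeros and $N$ poles, then it has a model of degree $\max(M,N)$ whose finite zeros and poles lie in $\phi(\DD)$. They also showed that $\mu_1$ is unbounded on $2$-valent holomorphic functions.

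We remove both the Jordan curve condition and the boundary regularity. Let
$$E:=\bigcap_{\rho<1}\overline{f(\{\rho<|z|<1\})}$$
be the cluster set of $f$, and call the components of $\RS\setminus E$ \textit{faces}. Since $f$ is proper over each face $U$, all points $a\in U$ have the same finite number $n(a)=n(U)$ of preimages, counting multiplicity. Our standing assumption is that \textit{$E$ is nowhere dense}. This holds, for instance, for every function meromorphic on the closure of a Jordan domain, after composition with a Riemann map. We normalize so that $\infty\notin E$, which is no restriction for $\mu$, and we set
$$N:=n(\infty),\qquad p:=\sup_U n(U),\qquad q:=\min_U n(U).$$
By Rouch\'e's theorem, $p$ is the valence of $f$, that is, the largest number of preimages of a point.

Let $A=\{a_1,\dots,a_s\}\subset\CC\setminus E$. A free basis $x_1,\dots,x_s$ of $\pi_1(\CC\setminus A)$ is \textit{standard} if $x_j$ is freely homotopic to a small positive circle around $a_j$ and $\Delta:=x_1\cdots x_s$ is freely homotopic to a large positive circle. For $\rho$ close to $1$, the loops $f(\rho e^{i\theta})$ are all homotopic in $\CC\setminus A$. Let $w_A$ be a cyclic word in the letters $x_j^{\pm1}$ representing them. For example, if $\operatorname{Re}a_1<\dots<\operatorname{Re}a_s$, one writes $x_j$ or $x_j^{-1}$ whenever the loop passes below $a_j$ to the right or to the left.

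\begin{definition}
Write the letters of a cyclic word $w$ around a circle. A \textit{pattern} is a partition of these letters into \textit{blocks} with disjoint convex hulls, each block being a single negative letter, a pair $\{x_j,x_j^{-1}\}$, or a set of positive letters. Blocks of the first two kinds have \textit{cost} zero. The cost of a positive block $x_{i_1},\dots,x_{i_h}$, listed in cyclic order, is the number of $l$ modulo $h$ with $i_{l+1}\le i_l$. We denote by $\kappa_t(w)$ the least total cost of a pattern with at most $t$ positive blocks, and we put $\kappa:=\kappa_\infty$.
\end{definition}

Our main result answers the question exactly.

\begin{theorem}\label{Main}
For $1\le t\le\infty$, we have
$$\mu_t(f)=N+\sup_A\kappa_t(w_A),$$
where $A$ ranges over the finite subsets of $\CC\setminus E$. If $A$ meets every bounded face, then $\mu_t(f)=N+\kappa_t(w_A)$.
\end{theorem}

Suppose that there are two faces and that the bounded one contains $0$. Then $w_{\{0\}}=x_1^{M-N}$, so that $\mu_1(f)=\max(M,N)$. Applied to $f$ or to $1/f$, this gives the theorem of \cite{RY}. For another example, a $2$-valent holomorphic function whose boundary curve is a circle with three inner loops has the word $x_1x_2^2x_3^2x_4^2$, which gives $\mu(f)=3$ and $\mu_1(f)=4$.

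The formula leads to two kinds of bounds. The first involves only the numbers $n(U)$.

\begin{theorem}\label{Val}
Let $\sigma:=\sum_U\max(n(U)-1,0)$. Then
$$\mu_1(f)\le 1+\sigma\qquad\text{and}\qquad \mu(f)\le 1+\frac{\sigma+p}{2}.$$
In particular, if there are $m\ge2$ faces, then $\mu(f)\le(m+1)p/2$, and a holomorphic $f$ has a polynomial model of degree at most $1+(m-1)(p-1)$.

The last bound is attained for all $m,p\ge2$. For each odd $m\ge3$, there are functions with $m$ faces and $\mu(f)=(m+1)p/2-O(\sqrt p)$ as $p\to\infty$.
\end{theorem}

For even $m\ge4$, we only show that the best coefficient of $p$ lies between $m/2$ and $(m+1)/2$. The second kind of bound uses the boundary curve.

\begin{theorem}\label{Cur}
Suppose that $f$ extends continuously to $\overline{\DD}$, that $E=f(\TT)$ is a finite graph with $m$ faces, and that all but finitely many points of $E$ have at most $\lambda$ preimages on $\TT$. Then
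$$\mu(f)\le\left\lfloor\frac{p+q+\lambda(m-1)}{2}\right\rfloor\qquad\text{and}\qquad\mu_1(f)\le N+\lambda(m-1).$$
For $\lambda=1$, the first bound is attained for all $p\ge2$, $q\ge0$ and $m$ with $1\le p-q\le m-1$. The second is attained by holomorphic functions for all $\lambda\ge1$ and $m\ge2$.
\end{theorem}

A generic smooth curve with $k\ge1$ double points has $\lambda=1$, $m=k+2$ and $q\le p-2$. In this case
$$\mu(f)\le p+\left\lfloor\frac{k-1}{2}\right\rfloor,$$
and a holomorphic $f$ has a polynomial model of degree at most $k+1$. We shall see that both bounds are attained for every $k$ by functions holomorphic on $\overline{\DD}$. Thus the equality $\mu(f)=p$ of \cite{RY} persists with two double points and can fail with three.

Several of our tools have a long history. Words and non-crossing cancellations were introduced by Blank \cite{BL} to decide which curves bound immersed disks. Branched extensions of generic curves were described by Francis \cite{FR} and by Ezell and Marx \cite{EM}, and related algorithms appear in \cite{CFM}. Our gluing argument combines the transversality proof of van Kampen's lemma with the use of uniformization in \cite{YOU,RY}. Neumann-Coto and Robles Arenas \cite{NA} used dual trees to lift a curve with $k$ essential double points on a planar surface to a simple curve in a covering of degree at most $k+1$; their covering need not have genus zero. Finally, maps with only two valences were embedded in coverings of least degree in \cite{SW,LS,LY}, and these results are close to the case of two faces.

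Section 1 contains the proof of Theorem \ref{Main}. The inequalities in Theorems \ref{Val} and \ref{Cur} are derived in Section 2, and the extremal functions are built in Section 3. Section 4 extends the formula to finitely connected domains.

\section{Proof of Theorem \ref{Main}}

We begin with a topological interpretation of $\kappa_t$. Let $A\subset\CC$ be finite, let $\Omega$ be a bounded Jordan domain, and let $\gamma:\partial\Omega\to\CC\setminus A$ be a loop. A \textit{cap} for $\gamma$ relative to $A$ is a continuous extension $G:\RS\setminus\Omega\to\RS$ such that $G^{-1}(A\cup\{\infty\})$ is finite and, near each of its points, $G$ has the form $z\mapsto z^\nu$, $\nu\ge1$, in orientation-preserving topological charts. No other condition is imposed on $G$. The preimages of $\infty$ are the \textit{poles} of the cap.

\begin{lemma}\label{Caps}
Let the cyclic word $w$ represent $\gamma$ in a standard basis, and let $P\ge0$. The following are equivalent:
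\begin{enumerate}[\rm(i)]
\item $\kappa_t(w)\le P$.
\item $w$ is a product of conjugates of letters $x_j^{-1}$ and of at most $t$ conjugates of powers $\Delta^{\nu_i}$, where $\nu_i\ge1$ and $\sum\nu_i\le P$.
\item $\gamma$ has a cap with at most $t$ poles, of total multiplicity at most $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that the cost of a positive block is the least $\nu$ for which it is a subsequence of the cyclic word $\Delta^\nu$.

Every pattern on a non-empty word has a block of consecutive letters. Removing such blocks one at a time, we see that $w$ is a product of conjugates of its blocks. A positive block of cost $\nu$ is obtained from $\Delta^\nu$ by deleting letters, and each deletion multiplies by a conjugate of some $x_j^{-1}$. Hence (i) implies (ii).

The unreduced product in (ii) has a pattern of cost at most $P$, in which each conjugating word is paired off with its inverse. To deduce (i), it suffices to show that $\kappa_t$ does not increase when adjacent letters $\xi=x_j$ and $\xi'=x_j^{-1}$ are inserted or deleted. This is clear for insertion, and for deletion when $\{\xi,\xi'\}$ is a block. If $\xi'$ is a block by itself, delete it and remove $\xi$ from its block. If $\xi'$ is paired with a third letter $\eta=x_j$, merge the blocks of $\xi$ and $\xi'$, which creates no crossing, and delete $\xi,\xi'$. The block of $\xi$ lay on one side of the chord $\xi'\eta$, so $\eta$ takes the place of $\xi$ in its cyclic order. In no case does the cost or the number of positive blocks increase.

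Given a cap, remove small disks around the points of $G^{-1}(A\cup\{\infty\})$. In the remaining planar surface, $\partial\Omega$ is homotopic to a product of conjugates of the small circles, negatively oriented. Their images are conjugate to $x_j^{-\nu}$ at a preimage of $a_j$, and to $\Delta^\nu$ at a pole. This gives (ii). Conversely, a factorization as in (ii) gives a map of a disk with holes into $\CC\setminus A$ with these boundary values. Filling in the holes by power maps yields a cap.
\end{proof}

In particular, $\kappa_t(w_A)$ depends neither on the basis nor on the representing word, and $\kappa(ww')\le\kappa(w)+\kappa(w')$.

\begin{lemma}\label{Mono}
If every bounded face meeting $A'$ also meets $A$, then $\kappa_t(w_{A'})\le\kappa_t(w_A)$.
\end{lemma}

\begin{proof}
In each face $U$ meeting $A'$, choose a closed Jordan disk whose interior contains $U\cap(A'\cup A\cup\{\infty\})$. Let $K$ be the union of these disks. Take $\rho$ such that $f(\{\rho\le|z|<1\})$ avoids $K\cup A\cup\{\infty\}$, and let $G$ be a cap for $f|_{\rho\TT}$ relative to $A$. By compactness, each point in a small punctured neighborhood of $A\cup\{\infty\}$ has finitely many preimages, at which $G$ is an orientation-preserving local homeomorphism. There is a homeomorphism $H$ of $\RS$, fixing $\infty$ and every point outside $K$, which sends $A'$ into this neighborhood. Then $H^{-1}\circ G$ is a cap relative to $A'$ with the same poles as $G$.
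\end{proof}

The next step replaces a cap by a branched covering.

\begin{proposition}\label{Glue}
Let $\Omega$ be a Jordan domain with $\overline\Omega\subset\DD$ such that $f|_{\partial\Omega}$ parametrizes a closed polygonal path in $\CC$, with trace $\Gamma$. Let $A$ consist of one point from each bounded component of $\CC\setminus\Gamma$. Suppose that $f|_{\partial\Omega}$ has a cap $G$ relative to $A$ with at most $t$ poles, of total multiplicity at most $P$. Then $f=r\circ\phi$ on $\Omega$, where $\phi:\Omega\to\RS$ is injective and meromorphic, and $r$ is a rational map of degree at most $N+P$ with at most $t$ poles outside $\phi(\Omega)$.
\end{proposition}

\begin{proof}
View $\Gamma$ as a finite connected graph in which $f|_{\partial\Omega}$ is an edge path. For $a\in A\cup\{\infty\}$, let $\psi_a$ map $\DD$ conformally onto the component of $\RS\setminus\Gamma$ containing $a$, with $\psi_a(0)=a$. It extends continuously to $\TT$, where it describes an edge path. Radial projection in these coordinates defines a deformation retraction $\pi:\CC\setminus A\to\Gamma$.

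Let $z_1,\dots,z_h$ be the points of $G^{-1}(A\cup\{\infty\})$, with local degrees $\nu_i$. Put $Q_0:=\overline\Omega$ and $F_0:=f$. For $i\ge1$, let $Q_i$ be a small closed disk around $z_i$, identified with $\overline\DD$ preserving orientation, and put $F_i(z):=\psi_{G(z_i)}(z^{\nu_i})$. Each $Q_i$ is then a polygon whose sides are mapped by $F_i$ homeomorphically onto edges of $\Gamma$. Let $\Sigma$ be the complement in $\RS$ of the interiors of the $Q_i$. On $\partial Q_i$, the maps $\pi\circ G$ and $F_i$ are homotopic in $\Gamma$. Hence there is a map $g:\Sigma\to\Gamma$ equal to $F_i$ on each $\partial Q_i$.

Perturb $g$, keeping its boundary values, so that it is transverse to the midpoints of the edges. The preimage of these midpoints consists of disjoint closed curves and arcs, with exactly one endpoint on each side of each polygon. The two sides joined by an arc are mapped onto the same edge. They traverse it in opposite directions, because the two banks of the arc are mapped into the two halves of the edge. Glue each such pair of sides by identifying points with the same image.

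We obtain a closed oriented surface, on which the $F_i$ define a continuous map $F$. After small disks around the vertices are removed, this surface is homeomorphic to the union of the $Q_i$ and of thin bands along the arcs, which lies in $\RS$. Therefore its components are spheres. Let $X$ be the one containing $Q_0$.

Each $F_i$ sends the points near a side to the left of the corresponding directed edge. Thus $F:X\to\RS$ is an orientation-preserving local homeomorphism outside a finite set. Since $X$ is compact and the fibers are finite, $F$ is a branched covering. Pull back the complex structure by $F$, and let $\Phi:X\to\RS$ be a biholomorphism. Set $r:=F\circ\Phi^{-1}$ and $\phi:=\Phi|_\Omega$. The poles of $F$ are those of $f$ in $\Omega$ and the centers of the $Q_i\subset X$ with $G(z_i)=\infty$, the latter having multiplicity $\nu_i$. The proposition follows.
\end{proof}

We can now prove the formula.

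\begin{proof}[Proof of Theorem \ref{Main}]
Let $f=r\circ\phi$, where $r$ has at most $t$ poles outside $\phi(\DD)$, and fix $A$. For $\rho$ close to $1$, extend $\phi|_{\rho\overline\DD}$ to a homeomorphism of $\RS$. Its composition with $r$ gives a cap for $f|_{\rho\TT}$ with at most $t$ poles, of total multiplicity $\deg r-N$. By Lemma \ref{Caps}, we get $\deg r\ge N+\kappa_t(w_A)$.

Conversely, suppose that $P:=\sup_A\kappa_t(w_A)$ is finite. Take circles $\rho_j\TT$ with $\rho_j\to1$ which avoid the critical points of $f$ and surround its poles. A sufficiently fine polygon inscribed in the curve $f|_{\rho_j\TT}$ lifts, by local inverses of $f$, to a closed curve near $\rho_j\TT$ along which $\arg z$ increases. We thus obtain Jordan domains $\Omega_j$ as in Proposition \ref{Glue}, which contain all the poles and eventually contain each compact subset of $\DD$.

Since $E$ is nowhere dense, the set $A$ in that proposition can be chosen outside $E$. For $\rho$ close to $1$, the loop $f|_{\rho\TT}$ has a cap relative to $A$ with at most $t$ poles, of total multiplicity at most $P$. Extending it by $f$ on $\rho\DD\setminus\Omega_j$ gives a cap for $f|_{\partial\Omega_j}$ with the same poles. Hence $f=r_j\circ\phi_j$ on $\Omega_j$, where $\deg r_j\le N+P$ and $r_j$ has at most $t$ poles outside $\phi_j(\Omega_j)$.

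Use M\"obius transformations to make all the $\phi_j$ send three fixed points to $0,1,\infty$. By the compactness of normalized univalent functions, a subsequence converges locally uniformly to an injective meromorphic function $\phi$ on $\DD$. We may also assume that $r_j=R_j/S_j$, where $R_j,S_j$ are coprime binary forms of a fixed degree $d\le N+P$, and that $(R_j,S_j)\to(R,S)\ne(0,0)$. Then $R(\phi,1)=fS(\phi,1)$, so that $S\ne0$ and $f=r\circ\phi$ with $r:=R/S$.

The zeros of $S$ in $\RS$ are limits of poles of the $r_j$. They therefore consist of images under $\phi$ of poles of $f$ and of at most $t$ other points. Finally, a M\"obius transformation moves a point omitted by $\phi$ to $\infty$. Thus $\mu_t(f)\le N+P$.

The last statement of the theorem follows from Lemma \ref{Mono}.
\end{proof}

\begin{remark}
The same limiting argument shows that $\mu(f)=\lim_{\rho\to1}\mu(f(\rho\,\cdot))$ for every non-constant meromorphic $f$ on $\DD$, even if $E$ has interior points. Each term is given by Theorem \ref{Main}.
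\end{remark}

\begin{remark}
For a word $w=\xi_1\cdots\xi_L$, the number $\kappa(w)$ can be computed in $O(L^3)$ steps. Let $K(i,j):=\kappa(\xi_i\cdots\xi_j)$, which is zero for an empty word. For positive letters $\xi_i,\xi_j$, let $\delta(i,j)$ be $1$ if the generator $\xi_j$ does not come after $\xi_i$ in the list $x_1,\dots,x_s$, and $0$ otherwise. Put $K'(i,i):=0$ and
$$K'(i,j):=\min\{K'(i,l)+K(l+1,j-1)+\delta(l,j): i\le l<j,\ \xi_l\text{ positive}\}.$$
Considering the block of $\xi_i$, we see that $K(i,j)$ is the least of the following numbers, with $i\le l\le j$: $K(i+1,j)$ if $\xi_i$ is negative; $K(i+1,l-1)+K(l+1,j)$ if $\xi_l=\xi_i^{-1}$; and $K'(i,l)+\delta(l,i)+K(l+1,j)$ if $\xi_i,\xi_l$ are positive.
\end{remark}

\section{Bounds for the degree of the conformal model}

Both bounds come from reading the boundary word along a suitable tree. Let $T\subset\RS$ be a tree with vertex set $A\cup\{\infty\}$, rooted at $\infty$. For $v\in A$, let $e_v$ be the edge from $v$ toward the root, and let $I_v$ consist of $v$ and its descendants. The complement of $T$ is a disk. Hence $\pi_1(\CC\setminus A)$ is freely generated by loops $y_v$, where $y_v$ crosses $T$ once, at $e_v$, with $v$ on its left. A loop meeting $T$ finitely many times is represented by the word in the $y_v^{\pm1}$ which records its crossings.

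If the children $c_1,\dots,c_h$ of $v$ are suitably ordered, a small positive circle around $v$ is represented by $x_v:=y_v(y_{c_1}\cdots y_{c_h})^{-1}$. A large positive circle is represented by a product $\Delta$ of the $y_c$ over the children of the root. Expanding $\Delta$ and numbering the $x_v$ in order of appearance, we get a standard basis in which each $I_v$ is an interval and $y_v$ is the increasing product of the $x_u$, $u\in I_v$. Lemma \ref{Caps} now gives two rules for words in the $y_v^{\pm1}$.
\begin{enumerate}[(R1)]
\item $\kappa_t$ does not decrease if we delete a negative letter, insert a positive letter, or replace $y_v$ by $\Delta$ or by $y_u$ with $I_u\supset I_v$.
\item $\kappa$ decreases by at most $1$ if we delete a letter $y_v$, or two consecutive letters $y_uy_v$ with $I_u\cap I_v=\emptyset$.
\end{enumerate}
Indeed, in (R1) the old word is the product of the new one and of conjugates of the $x_j^{-1}$. In (R2), the deleted subword forms a block of cost $1$.

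\begin{lemma}\label{Word}
Let $w$ be a cyclic word of length $\ell$ in the $y_v^{\pm1}$, with $\ell_+$ positive letters. Let $a(w)$ be the maximum of $0$ and the exponent sums of the $x_j$ in $w$. Then
$$\kappa_1(w)\le\ell_+\qquad\text{and}\qquad2\kappa(w)\le\ell+a(w).$$
\end{lemma}

\begin{proof}
By (R1), we have $\kappa_1(w)\le\kappa_1(\Delta^{\ell_+})\le\ell_+$. We prove the second inequality by induction on $\ell$, the case $\ell=0$ being trivial.

If there is a negative letter, delete it. Then $\ell+a$ does not increase and $\kappa$ does not decrease. If there are consecutive letters $y_uy_v$ with $I_u\cap I_v=\emptyset$, delete both. Then $\ell+a$ decreases by at least $2$, and $\kappa$ by at most $1$.

Otherwise, all the letters are positive and consecutive intervals meet. Any two of the intervals are nested or disjoint. Going around the word, we see that a maximal interval occurring in it contains all the others. Deleting one corresponding letter decreases both $\ell$ and $a$ by $1$, and $\kappa$ by at most $1$.
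\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{Cur}]
Let $T$ be a spanning tree of the dual graph of $E$, with $\infty$ as a vertex. Draw it so that each of its $m-1$ edges meets $E$ once, at a point with at most $\lambda$ preimages on $\TT$. The word $w$ of $f|_\TT$ has length at most $\lambda(m-1)$. By the argument principle, the exponent sum of $x_v$ is $n(v)-N$, so that $a(w)=p-N$. Theorem \ref{Main} and Lemma \ref{Word} give
$$\mu_1(f)\le N+\lambda(m-1),\qquad 2\mu(f)\le p+N+\lambda(m-1).$$
Since $\mu$ is invariant under postcomposition with M\"obius transformations, we may take $N=q$ in the second inequality.
\end{proof}

When $E$ is irregular there is no dual graph, and we build the tree from inside the disk.

\begin{lemma}\label{Tree}
Suppose that $\sigma<\infty$, and let $B\subset\RS\setminus E$ be finite. There are a tree $T$ with vertex set $V$, where $B\subset V\subset\RS\setminus E$, and a Jordan domain $\Omega\supset f^{-1}(V)$ with $\overline\Omega\subset\DD$, such that $\gamma:=f|_{\partial\Omega}$ meets $T$ finitely many times and the following hold.
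\begin{enumerate}[\rm(a)]
\item Each vertex with $n=0$ is a leaf, adjacent to a vertex with $n\ge1$.
\item Every face with $n(U)\ge2$ meets $V$. If $n(U)\ge1$ and $U$ meets $V$, then $V\cap U$ is the vertex set of a subtree $\tau_U$ disjoint from $\gamma$.
\item An edge $uv$ is crossed by $\gamma$ with $u$ on the left at most $n(u)$ times, and at most $n(u)-1$ times if $n(u),n(v)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $B$ so that it meets the finitely many faces with $n(U)\ge2$ and so that $f^{-1}(B)$ has at least two points. Choose a simple arc $\alpha\subset\DD$ which contains $f^{-1}(B)$, has its endpoints in this set, and avoids all other critical points. We can arrange that $f|_\alpha$ is a spherical polygonal path with finitely many multiple points, and that those outside $B$ are transversal double points. As $E$ is nowhere dense, small local changes of $\alpha$ move these double points off $E$. Each multiple point then lies in a face with $n(U)\ge2$.

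For each face $U$ meeting $B$ with $n(U)\ge1$, choose a polygonal tree $\tau_U\subset U$ containing $B\cap U$ and the multiple points in $U$, and meeting $f(\alpha)$ in a finite set. Let $\tau$ be the union of these trees. Then $\Gamma:=f(\alpha)\cup\tau$ is a finite connected graph. We can take all its vertices in $\tau$, and we include among them the points of $B$ and the critical values lying in $\tau$. Choose a spanning tree of $\Gamma$ containing $\tau$. The remaining points of $B$ are omitted by $f$. Attach them as leaves to vertices of $\Gamma$, by arcs which otherwise avoid $\Gamma$ and each other. This defines $T$.

The set $K:=\alpha\cup f^{-1}(\tau)$ is a compact graph with vertex set $f^{-1}(V)$, whose edges are mapped homeomorphically onto edges of $\Gamma$. It is connected, since each component of $f^{-1}(\tau_U)$ covers $\tau_U$ and so meets $f^{-1}(B)$. Let $\Omega$ be a thin regular neighborhood of $K$, with its holes filled in. Near $K$, the set $f^{-1}(T)\setminus K$ consists of short arcs issuing from vertices. The curve $\partial\Omega$ crosses each of these at most once, with the vertex on its left, and meets $f^{-1}(T)$ nowhere else.

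For an edge $uv$ of $T$, exactly $n(u)$ germs of lifts issue from $f^{-1}(u)$. All of them lie in $K$ if the edge is in $\tau$, and at least one does if the edge is in $\Gamma$. This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{Val}]
We may assume that $\sigma<\infty$. Given $A$, apply Lemma \ref{Tree} to $B=A\cup\{\infty\}$, and let $w$ be the word of $\gamma$. Since $\Omega\supset f^{-1}(V)$, this word represents $w_{V\setminus\{\infty\}}$. By Theorem \ref{Main} and Lemma \ref{Mono}, it suffices to bound $N+\kappa_1(w)$ and $N+\kappa(w)$.

A positive letter $y_v$ can occur only if $v$ is the vertex nearest to the root in some $\tau_U$ not containing the root. It occurs at most $n(U)-1$ times, with a possible excess of one if $N=0$ and $v$ is the unique neighbor of the root. In all cases $\ell_+\le\sigma+1-N$. Lemma \ref{Word} gives $N+\kappa_1(w)\le1+\sigma$.

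For the second inequality, note that $f|_\Omega$ and a cap $G$ together form a self-map of $\RS$. For every $v\in V$, its degree is $n(v)$ plus the number of preimages of $v$ under $G$, counting multiplicity. Hence $N+\kappa(w)$ is unchanged if a M\"obius transformation moves another vertex to $\infty$.

Give $\tau_U$ the weight $n(U)-1$, so that the total weight is $\sigma$. Choose a face $Z$ with $n(Z)\ge1$ such that each component of $T\setminus\tau_Z$ has weight at most $\sigma/2$; this is a centroid of the weighted tree obtained by contracting the $\tau_U$. Place the root in $\tau_Z$. Call the components \textit{branches}, and let $\omega_1\ge\omega_2\ge\cdots$ be their weights. Let $u_i$ be the vertex of the $i$th branch nearest to the root, and put $Y_i:=y_{u_i}$. The intervals $I_{u_i}$ are disjoint. Every positive letter belongs to a branch, the $i$th branch contributes at most $\omega_i$ of them, and
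$$L:=\sum_i\omega_i=\sigma-N+1.$$
If $L=0$, then $\kappa(w)=0$ and $N=\sigma+1$, and the required bound holds. So let $L>0$.

Suppose first that $\omega_1\le L/2$. By (R1), we may replace $w$ by a positive word of length $L$ in which $Y_i$ occurs $\omega_i$ times. Repeatedly delete a most frequent letter together with a different adjacent letter. This preserves the property that no letter occurs more often than half the length, rounded up, so it continues until at most one letter is left. By (R2),
$$N+\kappa(w)\le N+\lceil L/2\rceil\le1+\frac{\sigma+N}{2}.$$

Suppose now that $\omega_1>L/2$. Let $k$ be the number of positive letters in the first branch, $k'$ the number of other positive letters, and $j$ the number of letters $Y_1^{-1}$. Delete the remaining negative letters, and replace the $k$ letters by $Y_1$. Write each of the $k'$ letters as $y_v=(y_vY_1)Y_1^{-1}$ and delete $y_vY_1$. We are left with $Y_1^{k-j-k'}$, so (R1) and (R2) give
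$$\kappa(w)\le k'+\max(0,k-j-k')=\max(k',k-j).$$
Here $N+k'\le N+L/2\le1+(\sigma+N)/2$. By the argument principle, the exponent sum of $Y_1$ in $w$ is $n(u_1)-N$. The first branch contributes at most $\omega_1-(n(u_1)-1)$ positive letters other than $Y_1$. Therefore $N+k-j\le1+\omega_1\le1+\sigma/2$.

As $N\le p$, the second inequality follows. Finally, $\sigma\le m(p-1)$, and $\sigma\le(m-1)(p-1)$ if $f$ has no poles. This gives the bounds in terms of $m$ and $p$.
\end{proof}

\section{Sharpness of the bounds}

In each example, we glue finitely many pieces into a closed disk spread over the sphere, with piecewise smooth boundary. Uniformization then gives a function $f$ which is meromorphic on $\DD$ and continuous on $\overline\DD$.

\subsection{The construction for Theorem \ref{Cur}}

Put $c:=m-p+q\ge1$, and suppose first that $h:=p-q-1\ge1$. Start with a positively oriented circle. Add a small loop on its inner side, then a loop on the inner side of that loop, and so on, until there are $h$ nested loops, the circle included. Add $c$ disjoint small loops on the inner side of the last one. The result is a smooth curve with $m-2$ transversal double points. It splits at these points into the boundaries of closed Jordan domains $B_1\supset\dots\supset B_h$ and $C_1,\dots,C_c\subset B_h$.

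Take one sheet over each of these domains. At each double point, cut the two sheets concerned along a short slit running from that point into the smaller domain, and glue them crosswise. Then glue $q$ copies of $\RS$ crosswise to $B_1$ along short interior slits. All the slits are taken disjoint. We get a closed disk bounded by the given curve, and $f$ has the prescribed $p,q,m$.

If $p=q+1$, we use instead a copy of $\RS$ as the only sheet $B_1$, and put $h=1$. We take $c$ triangles $C_i$ meeting only at the vertex $0$ and glue them to $B_1$ along slits starting at $0$. We add $q-1$ further spheres as before. The sphere cut along these $c$ slits is a closed disk, and so is the resulting surface.

In both cases, choose an arc in the interior of $B_h$ which passes through the tips of the $c$ slits in the $C_i$ and otherwise avoids all the slits. Let $f=r\circ\phi$. Let $W$ be a thin Jordan neighborhood of the arc, with no critical value of $r$ on its boundary. The sheets other than $B_h$ and the $C_i$ provide $p-2$ components of $r^{-1}(W)$ of degree one. The copy of the arc in $B_h$ contains $c$ critical points, and $\phi$ maps it into one further component, of degree $d$ say. This component is planar with at most $d$ boundary curves, so the Riemann--Hurwitz formula gives $c\le2d-2$. Hence
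$$\deg r\ge p-1+\left\lceil\frac c2\right\rceil=\left\lfloor\frac{p+q+m-1}{2}\right\rfloor.$$

When $p-q\ge2$, the function $f$ is smooth up to $\TT$ with $f'\ne0$ there, by Kellogg's theorem. For $\rho$ close to $1$, the function $f(\rho z)$ is meromorphic on $\overline\DD$. It has the same $p,q,m$ and a generic boundary curve, and the same lower bound applies to it.

If $q=0$, then $f$ is holomorphic with $m-2$ critical points. Thus $f(z^\lambda)$ has $\lambda(m-1)-1$ critical points, and each of its polynomial models has degree at least $\lambda(m-1)$. For $m=2$, take $z^\lambda$. This completes the proof of Theorem \ref{Cur}.

\subsection{The constructions for Theorem \ref{Val}}

For a face $U$ of a connected polygonal graph, with Riemann map $\psi$, let $U^{(\nu)}$ denote $\overline\DD$ spread over the sphere by $\psi(z^\nu)$. Gluing such polygons along sides, in the pattern of a tree, produces a closed disk.

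Take a row of $m-1$ squares $U_i$, and glue each $U_i^{(p)}$ to the next along one side. For $p\ge2$, the resulting holomorphic function has $m$ faces, valence $p$ and $(m-1)(p-1)$ critical points. Hence $\mu_1(f)\ge1+(m-1)(p-1)$. If we also attach $Z^{(p)}$, where $Z$ is the unbounded face, there are $m(p-1)$ critical points, and so $\mu(f)\ge1+m(p-1)/2$.

Now let $m=2h+1$, and let $p$ be large. Let $l$ be the largest integer with $l^2+hl\le p$. Implied constants will depend only on $h$. Let $E$ consist of a segment $J$ and the boundaries of $2h$ triangles, $h$ of them attached by a vertex to each end of $J$, and otherwise disjoint. We regard each triangle boundary as a single edge. These edges give a standard basis $\xi_1,\dots,\xi_h,\eta_1,\dots,\eta_h$, with the $\xi_i$ at one end of $J$ and the $\eta_i$ at the other.

Let $Z$ be the unbounded face. The boundary of $Z^{(hl)}$ goes $hl$ times around $E$. Divide these rounds into $h$ consecutive groups of $l$. In each round of the $i$th group, attach $U^{(l+1)}$ for each of the two triangles $U$ corresponding to $\xi_i$ and $\eta_i$. This replaces the letters $\xi_i^{-1},\eta_i^{-1}$ by \textit{runs} $\xi_i^l,\eta_i^l$. To the side over $J$ between the last round and the first, attach a chain of $p-hl$ copies of $Z^{(1)}$, each glued to the preceding one along $J$. This chain is a strip, with one long side over each end of $E$. We have $N=p$, while $n(U)=l(l+1)\le p$ on the triangles.

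Delete from the boundary word the $O(l)$ remaining letters of $Z^{(hl)}$, which changes $\kappa$ by $O(l)$. We get a word $w_+w_-$ with the following form. The word $w_+$ has length $2hl^2$, and its $i$th group consists of $2l$ runs, alternately of $\xi_i$ and of $\eta_i$. The word $w_-$ is negative, and its letters of one type ($\xi$ or $\eta$) all precede those of the other type. We claim that
$$\kappa(w_+w_-)\ge hl^2-O(l).$$

Take an optimal pattern. Cutting positive blocks into increasing pieces, we may assume that each has cost $1$, and hence consists of distinct generators. Shrink each run to a point. The blocks of size $b\ge3$ become polygons with disjoint interiors inscribed in a $2hl$-gon. Therefore
\begin{equation}\label{Euler}
\sum_{\text{positive blocks}}\max(b-2,0)\le2hl.
\end{equation}

The pairs in the pattern join $w_+$ to $w_-$ without crossing. Thus the paired letters of $w_+$ change type at most once. Cut $w_+$ at this change and between the groups, obtaining at most $h+1$ segments. In each segment, one of the two generators of its group is never paired; mark its occurrences. Any subword of $w_+$ of length $L$ contains $L/2+O(l)$ marked letters.

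Call a maximal subword of $w_+$ without paired letters a \textit{gap}. Each positive block lies in a gap. A gap within one segment contains at least as many blocks as marked letters, since its marked letters are all the same generator. There are at most $h$ other gaps. By \eqref{Euler}, such a gap of length $L$ contains at least $L/2-O(l)$ blocks. The total cost is therefore at least the number of marked letters minus $O(l)$, which proves the claim.

Theorem \ref{Main} now gives $\mu(f)\ge p+hl^2-O(l)=(m+1)p/2-O(\sqrt p)$. This completes the proof of Theorem \ref{Val}.

\section{Finitely connected domains}

Let $f$ be non-constant and meromorphic on a finitely connected domain $D\subset\CC$. Suppose that its cluster set $E$ at the boundary of $D$ in $\RS$ is nowhere dense and omits $\infty$. Define $\mu(f)$ and $N$ as before. Jordan curves close to the $c$ boundary components, oriented as the boundary of $D$, give words $w_A^1,\dots,w_A^c$.

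\begin{theorem}
We have
$$\mu(f)=N+\sup_A\sum_{i=1}^c\kappa(w_A^i).$$
The supremum is attained by any finite $A\subset\CC\setminus E$ meeting every bounded face.
\end{theorem}

\begin{proof}
Exhaust $D$ by domains $\Omega$ bounded by $c$ such curves, with polygonal images. A model gives one cap for each curve, and these caps have $\deg r-N$ poles in total once $\Omega$ is large. This proves the lower bound. Lemma \ref{Mono} holds for each word, with the same proof.

For the upper bound, add segments to $f(\partial\Omega)$ to get a connected graph $\Gamma$. Choose $A$ outside $E$, with one point in each bounded component of $\CC\setminus\Gamma$. Place an optimal cap on each component of $\RS\setminus\Omega$, and repeat the proof of Proposition \ref{Glue} with $Q_0=\overline\Omega$. The union of the $Q_i$ and the bands still lies in $\RS$, so the component containing $Q_0$ is again a sphere. The passage to the limit is the same as in the proof of Theorem \ref{Main}.
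\end{proof}

For example, let $f:D\to\DD$ be proper of degree $n$. The words are $x_1^{n_i}$ with $n_i\ge0$ and $\sum n_i=n$, so $f$ has a model $r$ of degree $n$. Then $\phi(D)=r^{-1}(\DD)$, and we recover the factorization of Jeong and Taniguchi \cite{JEO}.

\end{document}
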